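\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{QuestionA}{Question A}
\newtheorem*{QuestionB}{Question B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\begin{document}
\title{On convex bodies of constant relative brightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a smooth convex body in $\RR^n$, $n\geq4$, whose projection functions of orders $n-2$ and $n-1$ are proportional to those of a smooth, centrally symmetric convex body $L$ is homothetic to $L$. For smooth bodies this settles one of the two cases of a question of Goodey, Schneider, and Weil which were left open by Howard and Hug. Moreover, for $2\leq k\leq n-3$ the smooth bodies having the same $k$-th projection function as $L$ are characterized, and it is shown that one projection function never determines $L$.
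\end{abstract}

\maketitle

\section{Introduction}

The $k$-th projection function of a convex body $K\subset\RR^n$ assigns to every $k$-dimensional subspace the volume of the orthogonal projection of $K$ onto it. By Aleksandrov's projection theorem, any one of these functions determines an origin symmetric body among origin symmetric bodies. Among all bodies this fails already for the ball, as bodies of constant width and the examples of Blaschke and Firey \cite{firey} show; see \cite[Chapter 3]{gardner}. This led Goodey, Schneider, and Weil \cite{gsw1,gsw2} to ask what two projection functions determine.

We call a convex body \emph{smooth} if its boundary is of class $C^\infty$ and has positive Gauss curvature. Let $L$ be a smooth, origin symmetric convex body. We say that $K$ has \emph{constant $k$-brightness relative to $L$} if the $k$-th projection functions of $K$ and $L$ are proportional.

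\begin{QuestionA}[Two projection functions]
Let $1\leq i<j\leq n-1$. If $K$ has constant $i$-brightness and constant $j$-brightness relative to $L$, must $K$ be homothetic to $L$?
\end{QuestionA}

\begin{QuestionB}[One projection function]
Which bodies have constant $k$-brightness relative to $L$? Are there any besides the homothets of $L$?
\end{QuestionB}

For $n=3$ and $L$ a ball, Question~A was answered affirmatively by Nakajima \cite{nakajima} in 1926, under a regularity assumption which was removed by Howard \cite{howard}. Chakerian \cite{chakerian} treated the pair $(i,j)=(1,2)$ for general $L$. Howard and Hug \cite{hh} obtained an affirmative answer for bodies of class $C^2_+$ and all pairs other than
$$(1,n-1)\qquad\text{and}\qquad(n-2,n-1),$$
and Hug \cite{hug} extended most of these cases to arbitrary convex bodies $K$. For $n\geq4$, the two exceptional pairs are settled in \cite{hh} only if $K$ and $L$ are bodies of revolution with a common axis. Results in this direction had been stated earlier by Haab \cite{haab}; the gaps in his proofs are discussed in \cite{hh}. The symmetry of $L$ cannot be omitted, see \cite{campi,gv}.

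Our main result settles the second exceptional pair, in every dimension and for every smooth $L$.

\begin{theorem*}
Let $n\geq4$ and let $K,L\subset\RR^n$ be smooth convex bodies with $L=-L$. If $K$ has constant $(n-2)$-brightness and constant $(n-1)$-brightness relative to $L$, then $K$ is homothetic to $L$.
\end{theorem*}

Together with \cite[Theorem 1.1]{hh} this gives the following.

\begin{corollary*}
For smooth bodies, the answer to Question~A is affirmative whenever $(i,j)\neq(1,n-1)$.
\end{corollary*}

Our method does not apply to the pair $(1,n-1)$, and it uses more than the two derivatives assumed in \cite{hh}.

The starting point is an identity of Howard and Hug between the radii of curvature at antipodal points. For the pair $(n-2,n-1)$ it leaves an $(n-2)$-parameter family of possible relative radii, so algebra at a single point cannot decide the question. We combine the identity with the Codazzi equations. The result is a system of the type studied by Gibbons and Tsarev \cite{gt1,gt2} in connection with the Benney equations, and the compatibility computation in Lemma~\ref{lemgt} is modelled on theirs. We then compare $K$ with $-K$ at a point where their largest relative radius of curvature is maximal. The system propagates the first and second order conditions for a maximum along a great circle of normals, and this leads to a contradiction. All of this takes place on the boundary of $K$, which is why no information about the shape of $L$ is needed.

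Turning to Question~B, we call $K$ an \emph{$L$-canal body} if for every unit vector $u$ there is a number $\mu(u)$ such that the Hessians of the support functions satisfy
$$\rank\big(D^2h_K(u)-\mu(u)D^2h_L(u)\big)\leq1.$$
Where this rank equals one, the boundary of $K$ is the envelope of a one-parameter family of homothets of $L$; see Lemma~\ref{lemcanal}.

\begin{theorem*}
Let $2\leq k\leq n-3$ and let $K,L\subset\RR^n$ be smooth convex bodies with $L=-L$. Then $K$ and $L$ have the same $k$-th projection function if and only if $K$ is an $L$-canal body and
$$\mu(u)^k+\mu(-u)^k=2$$
for every unit vector $u$.
\end{theorem*}

Such bodies exist for every $L$, and the construction works for all $k$. In particular, neither hypothesis of the main theorem can be dropped. While Firey's examples are bodies of revolution, ours need not have any symmetry.

\begin{theorem*}
Let $n\geq3$ and $1\leq k\leq n-1$. For every smooth, origin symmetric convex body $L\subset\RR^n$ there is a smooth convex body $K$ which has the same $k$-th projection function and is not centrally symmetric. If $n\geq4$ and $L$ is the unit ball, then $K$ can be chosen real-analytic and with trivial symmetry group.
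\end{theorem*}

For $k=1$ the first assertion is classical, and for $k=n-1$ non-uniqueness is known in much greater generality \cite{gv}.

\section{Definitions and Background}

\subsection{Projection functions}

Our reference for convex bodies is \cite{schneider}. Throughout, $m=n-1$, and $K,L\subset\RR^n$ are smooth convex bodies with $L=-L$. We write $Dh$ and $D^2h$ for the gradient and the Hessian of a function $h$ on $\RR^n\setminus\{0\}$. For $u\in S^{n-1}$ we consider the positive definite operators
$$U(u)=D^2h_K(u)|_{u^\perp},\qquad \check U(u)=U(-u),\qquad Q(u)=D^2h_L(u)|_{u^\perp}$$
on $u^\perp$. Note that $\check U$ belongs to the body $-K$ and that $Q$ is even.

If $e_1,\ldots,e_k\in u^\perp$ are orthonormal and $\zeta=e_1\wedge\cdots\wedge e_k$, then $(\wedge^kU(u))\zeta\cdot\zeta$ is the density at $u$ of the surface area measure of the projection of $K$ onto the span of $u,e_1,\ldots,e_k$.

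\begin{theorem}[Howard and Hug {\cite[Section 3]{hh}}]\label{thmhh}
Let $1\leq k\leq m$ and $\alpha>0$. If the $k$-th projection function of $K$ is $\alpha$ times that of $L$, then
\begin{equation}\label{eqwedge}
\wedge^kU+\wedge^k\check U=2\alpha\wedge^kQ.
\end{equation}
If in addition $k<m$, then $UQ^{-1}$ and $\check UQ^{-1}$ have a common basis of eigenvectors at every point.
\end{theorem}

Conversely, \eqref{eqwedge} implies that the $k$-th projection function of $K$ is $\alpha$ times that of $L$. This follows from Cauchy's projection formula, applied in every $(k+1)$-dimensional subspace.

\subsection{Codazzi tensors}

Let $M$ be the boundary of a smooth convex body. We denote by $\nu$ its Gauss map, by $\nabla$ its Levi-Civita connection, and by $\II(v,w)=d\nu(v)\cdot w$ its second fundamental form. Functions on $S^{n-1}$ are viewed as functions on $M$ by means of $\nu$, and $x^*$ is the point with $\nu(x^*)=-\nu(x)$. We write $v(f)$ for the derivative of a scalar or $\RR^n$-valued function $f$ in the direction $v$. Thus
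\begin{equation}\label{eqgauss}
v(w)=\nabla_vw-\II(v,w)\nu
\end{equation}
for tangent vector fields $v$ and $w$.

Given another smooth body $K'$, the differential $A$ of $Dh_{K'}\circ\nu$ is an endomorphism of $TM$ which is self-adjoint and positive with respect to $\II$. Being a differential, it satisfies $v(Aw)-w(Av)=A[v,w]$. Taking tangential parts gives the Codazzi equation $(\nabla_vA)w=(\nabla_wA)v$.

We recall some standard consequences; compare \cite{derdzinski}. On the open and dense set where the number of distinct eigenvalues of $A$ is locally constant, the eigenvalues $a$ and the eigenspaces $E_a$ are smooth. A subscript $a$ indicates the $E_a$-component of a vector. For sections $v$ of $E_a$ and $w$ of $E_b$, the Codazzi equation reads
\begin{equation}\label{eqcodazzi}
v(b)w+(b-A)\nabla_vw=w(a)v+(a-A)\nabla_wv.
\end{equation}
For $a=b$ this shows that $E_a$ is integrable and that
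\begin{equation}\label{eqdupin}
v(a)=0\qquad\text{if }\dim E_a\geq2.
\end{equation}
For $a\neq b$ it gives
\begin{equation}\label{eqcomponent}
v(b)w=(a-b)(\nabla_wv)_b.
\end{equation}

Let $c$ be an eigenvalue of $A$ at an arbitrary point. Near this point, the sum $E$ of the eigenspaces belonging to eigenvalues close to $c$ and the sum $F$ of the remaining eigenspaces are smooth subbundles. We call $TM=E\oplus F$ the \emph{spectral splitting} at $c$. For sections $v$ of $E$ and $w$ of $F$, the $E$-component $(\nabla_vw)_E$ is tensorial in both arguments.

\begin{lemma}\label{lemshadow}
Let $TM=E\oplus F$ be a $\II$-orthogonal splitting over an open set, $E\neq0$, and let $N$ be a connected integral manifold of $E$ on which $(\nabla_vw)_E=0$ for all sections $v$ of $E$ and $w$ of $F$. Then $F$ equals a fixed subspace $F_0\subset\RR^n$ along $N$, and $N$ is open in
$$\Lambda=\nu^{-1}(S^{n-1}\cap F_0^\perp).$$
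\end{lemma}

\begin{proof}
By \eqref{eqgauss} we have $v(w)\in F$ on $N$, so $F$ is constant along $N$. Hence $N\subset\Lambda$, and the two manifolds have the same dimension.
\end{proof}

Observe that $\Lambda$ is connected and invariant under $x\mapsto x^*$.

\section{The structure equations}\label{secstructure}

In this and the next section we assume that $m\geq3$ and that $K$ has constant $(m-1)$-brightness and constant $m$-brightness relative to $L$. After dilating $L$, the first factor of proportionality equals $1$. We denote the second one by $\beta$. The following lemma is known, see \cite{cl,hh}; we include the short argument.

\begin{lemma}\label{lembeta}
If $\beta\geq1$, then $K$ is a translate of $L$.
\end{lemma}

\begin{proof}
Let $K'$ and $L'$ be the projections of $K$ and $L$ onto a hyperplane. By \eqref{eqwedge} with $k=m-1$, the surface area measure of $L'$ is the even part of that of $K'$. Since $h_{L'}$ is even, the mixed volume $V(K',\ldots,K',L')$ equals $\vol_m(L')$. As $\vol_m(K')=\beta\vol_m(L')$, Minkowski's inequality and its equality case show that $\beta=1$ and that $K'$ is a translate of $L'$. The hyperplane being arbitrary, we obtain $U=Q$. Thus $h_K-h_L$ is linear.
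\end{proof}

From now until the end of Section~\ref{sectwo} we suppose that $\beta<1$, and we aim for a contradiction. Let $M=\partial K$, so that $d\nu=U^{-1}$. The bodies $-K$ and $\beta L$ give rise to the Codazzi tensors
$$R=\check UU^{-1}\qquad\text{and}\qquad Z=\beta QU^{-1}$$
on $M$. We put $\delta=\det R$ and note that
\begin{equation}\label{eqantipode}
R(x^*)=R(x)^{-1}.
\end{equation}
The cases $k=m-1$ and $k=m$ of \eqref{eqwedge} state that
\begin{align*}
(\det U)U^{-1}+(\det\check U)\check U^{-1}&=2(\det Q)Q^{-1},\\
\det U+\det\check U&=2\beta\det Q.
\end{align*}
Hence $I+\delta R^{-1}=(1+\delta)Z^{-1}$, and therefore
\begin{equation}\label{eqZ}
Z=(1+\delta)R(R+\delta)^{-1},\qquad \det Z=\beta^{m-1}\,\frac{1+\delta}{2}.
\end{equation}

\begin{lemma}\label{lemsigns}
At every point, $R$ has an eigenvalue greater than $1$ and an eigenvalue less than $1$.
\end{lemma}

\begin{proof}
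Fix a point and let $r_1,\ldots,r_m$ be the eigenvalues. The function
$$f(t)=\log\frac{(1+\delta)e^t}{e^t+\delta}$$
is concave and vanishes at $0$. It is therefore subadditive on $[0,\infty)$ and on $(-\infty,0]$. If all $\log r_i$ belonged to one of these half-lines, we would get
$$\log\det Z=\sum_{i=1}^m f(\log r_i)\geq f(\log\delta)=\log\frac{1+\delta}{2}.$$
By \eqref{eqZ} this contradicts $\beta<1$.
\end{proof}

Let $M_0$ be the open and dense set where the number of distinct eigenvalues of $R$ is locally constant. We introduce the polynomial $P(r)=r(r-1)$ and the one-form
$$\omega(v)=\frac{d\delta\big((R+\delta)v\big)}{\delta(1+\delta)},$$
which is smooth on all of $M$.

\begin{lemma}\label{lemfirst}
On $M_0$, let $a\neq b$ be eigenvalues of $R$, and let $v$ and $w$ be sections of $E_a$ and $E_b$.
\begin{itemize}
\item[(i)] If $r$ is an eigenvalue different from $a$, or if $r=-\delta$, then
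$$v(r)=\frac{P(r)}{r-a}\,\omega(v).$$
\item[(ii)] Modulo $E_b$ we have
$$\nabla_vw\equiv-\frac{P(a)}{(a-b)^2}\,\omega(w)\,v.$$
\item[(iii)] If $\dim E_a\geq2$, or if $a$ is identically $1$, then $\omega$ vanishes on $E_a$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eqZ}, $Z$ has the same eigenspaces as $R$, with eigenvalues $\hat a=(1+\delta)a/(a+\delta)$. We have
\begin{equation}\label{eqhat}
\frac{\hat a-\hat b}{a-b}=\frac{\delta(1+\delta)}{(a+\delta)(b+\delta)},\qquad
d\hat b=\frac{\delta(1+\delta)\,db+P(b)\,d\delta}{(b+\delta)^2}.
\end{equation}
Equation \eqref{eqcomponent} for $R$ and for $Z$ gives $(a-b)v(\hat b)=(\hat a-\hat b)v(b)$. By \eqref{eqhat} this means
$$P(b)v(\delta)=\delta(1+\delta)\frac{b-a}{a+\delta}\,v(b),$$
which is (i) for $r=b$. For $r=-\delta$, (i) is the definition of $\omega$.

The $E_a$-component of $\nabla_vw$ is obtained from \eqref{eqcomponent} and (i), with the roles of $v$ and $w$ exchanged. If $r$ is a third eigenvalue, then \eqref{eqcodazzi} for $R$ and for $Z$ yields
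$$(b-r)(\nabla_vw)_r=(a-r)(\nabla_wv)_r,\qquad
\frac{b-r}{b+\delta}(\nabla_vw)_r=\frac{a-r}{a+\delta}(\nabla_wv)_r.$$
Since $a\neq b$, it follows that $(\nabla_vw)_r=0$. This proves (ii).

In both cases of (iii) we have $v(a)=0$. If $\dim E_a\geq2$, then also $v(\hat a)=0$ by \eqref{eqdupin}, so $P(a)v(\delta)=0$. Thus it remains to consider a point where $a=1$. There, (i) gives $v(\log\delta)=\omega(v)$ and $v(\log r)=\omega(v)$ for every eigenvalue $r\neq1$. As $\delta=\det R$, we obtain $\omega(v)=j\,\omega(v)$ with $j=\rank(R-I)$. By Lemma~\ref{lemsigns} we have $j\geq2$, so $\omega(v)=0$.
\end{proof}

By (ii), every sum of eigenspaces of $R$ is integrable on $M_0$. By continuity, both summands of every spectral splitting of $R$ are integrable.

The next lemma expresses the compatibility of the equations in (i). We put
$$S(v,w)=(\nabla_v\omega)(w)-\omega(v)\omega(w),$$
so that $d\omega(v,w)=S(v,w)-S(w,v)$.

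\begin{lemma}\label{lemgt}
On $M_0$ we have $S(v,w)=0$ whenever $v\in E_a$, $w\in E_b$, and $a\neq b$.
\end{lemma}

\begin{proof}
Extend $v$ and $w$ to sections of $E_a$ and $E_b$, and put $p=\omega(v)$ and $q=\omega(w)$. Let $r$ be either $-\delta$ or an eigenvalue different from $a$ and $b$. By Lemma~\ref{lemfirst} we can write $\nabla_vw=w'+gv$ with $w'\in E_b$ and $g=-P(a)q/(a-b)^2$, and we have
\begin{align*}
v(q)&=S(v,w)+pq+\omega(w')+gp,\\
v\Big(\frac{P(r)}{r-b}\Big)&=\frac{P(r)p}{r-b}\Big(\frac{P'(r)}{r-a}-1+\frac{P(a)}{(r-a)(b-a)}\Big),\\
(\nabla_vw)(r)&=\frac{P(r)}{r-b}\,\omega(w')+\frac{P(r)}{r-a}\,gp.
\end{align*}
Since $w(r)=P(r)q/(r-b)$, the Hessian of $r$ satisfies
$$v(w(r))-(\nabla_vw)(r)=\frac{P(r)}{r-b}\,S(v,w)+\frac{P(r)P'(r)}{(r-a)(r-b)}\,pq.$$
The Hessian is symmetric. Hence
\begin{equation}\label{eqsym}
(r-a)S(v,w)=(r-b)S(w,v)\qquad\text{if }P(r)\neq0.
\end{equation}
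The choice $r=-\delta$ is always admissible. It shows that the three conditions $S(v,w)=0$, $S(w,v)=0$, and $d\omega(v,w)=0$ are equivalent. It is therefore enough to prove that the open set $O=\{x\in M: d\omega(x)\neq0\}$ is empty.

If there is a third eigenvalue $r\neq1$, then \eqref{eqsym} holds for two values of $r$, and so $S(v,w)=0$. If $\dim E_a\geq2$, then $\omega$ vanishes on $E_a$ and $\nabla_wv\in E_a$ by Lemma~\ref{lemfirst}, so $S(w,v)=0$. In this case $d\omega$ also vanishes on $E_a\times E_a$, because $E_a$ is integrable. Consequently, at each point of $O\cap M_0$ all but two of the eigenvalues, counted with multiplicity, are equal to $1$. By continuity and Lemma~\ref{lemsigns}, on the closure of $O$ the spectrum of $R$ consists of a simple eigenvalue greater than $1$, a simple eigenvalue less than $1$, and the eigenvalue $1$ with multiplicity $m-2\geq1$. In particular $O\subset M_0$, and on $O$ we have
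\begin{equation}\label{eqbasic}
\omega(v)=0\quad\text{and}\quad d\omega(v,\,\cdot\,)=0\qquad\text{for }v\in E_1.
\end{equation}

Let $N$ be a leaf of $E_1$ in $O$. Since $P(1)=0$, Lemma~\ref{lemfirst}(ii) shows that Lemma~\ref{lemshadow} applies to $N$. We claim that $N=\Lambda$. Otherwise there is a smooth embedded arc $\gamma\colon[0,1]\to\Lambda$ with $\gamma([0,1))\subset N$ and $\gamma(1)\notin N$. Near $\gamma(1)$, let $E\oplus F$ be the spectral splitting at $1$. Then $E=E_1$ on $O$, and the tangent field of $\gamma$ extends to a section $v$ of $E$. By \eqref{eqbasic} and Cartan's formula, the Lie derivative of $d\omega$ with respect to $v$ vanishes on $O$. Hence along $\gamma$ the form $d\omega$ is transported by the flow of $v$, and so it does not vanish at $\gamma(1)$. But then $\gamma(1)$ lies in $O$ and thus in $N$. This proves the claim.

By \eqref{eqbasic}, $\delta$ is constant on $N$. Since $N$ is invariant under $x\mapsto x^*$, it follows from \eqref{eqantipode} that $\delta=1$ on $N$. Therefore $\delta=1$ and $\omega=0$ on $O$, which is only possible if $O$ is empty.
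\end{proof}

\section{Two proportional projection functions}\label{sectwo}

We keep the assumptions of Section~\ref{secstructure}. Let $c>1$ be the maximum over $M$ of the largest eigenvalue of $R$.

\begin{lemma}\label{lemsimple}
Wherever $c$ is an eigenvalue of $R$, it is simple.
\end{lemma}

\begin{proof}
Let $\ell$ be the largest multiplicity with which $c$ occurs, and assume that $\ell\geq2$. Choose a point $x_0$ where this multiplicity is attained, and let $E\oplus F$ be the spectral splitting at $c$ in a small neighborhood of $x_0$. The function
$$\psi=\ell\log c-\log\det(R|_E)$$
is smooth and non-negative, and the eigenvalues of $R|_E$ lie in $[ce^{-\psi},c]$. We first show that
\begin{equation}\label{eqgronwall}
|v(\psi)|\leq C\psi|v|\qquad\text{for }v\in E.
\end{equation}
Here and below $C$ denotes constants which are uniform near $x_0$.

It suffices to consider a point of $M_0$ and, the eigenspaces being $\II$-orthogonal, a vector $v\in E_a\subset E$. If $\dim E_a\geq2$, then $\omega(v)=0$. Otherwise $R|_E$ has another eigenvalue $r$. We have $|r-a|\leq c\psi$, and $|v(r)|\leq C|v|$ because the ordered eigenvalues of $R$ are Lipschitz functions. Since $P(r)$ is close to $P(c)>0$, Lemma~\ref{lemfirst}(i) gives $|\omega(v)|\leq C\psi|v|$. The same formula bounds the derivatives of $\delta$ and of the eigenvalues of $R|_F$ in the direction $v$ by $C|\omega(v)|$. As $\det(R|_E)=\delta/\det(R|_F)$, we obtain \eqref{eqgronwall}.

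Let $N$ be a small connected integral manifold of $E$ through $x_0$. By \eqref{eqgronwall} and Gronwall's inequality, $\psi=0$ on $N$. Hence $R|_E=c$ and $d\psi=0$ at the points of $N$. For $w\in F$, Lemma~\ref{lemfirst}(i) and continuity give
$$w(\psi)=-\sum_r(r-1)\,\omega\big((r-R|_F)^{-1}w\big),$$
where $r$ runs through the eigenvalues of $R|_E$ with multiplicity. It follows that $\omega$ vanishes on $F$ at the points of $N$. Moreover, Lemma~\ref{lemfirst}(ii) and continuity show that
$$|(\nabla_vw)_E|\leq C\,\big\|\omega|_F\big\|\,|v|\,|w|$$
for sections $v$ of $E$ and $w$ of $F$. Thus Lemma~\ref{lemshadow} applies to $N$. Let $F_0$ and $\Lambda$ be as in that lemma.

Consider the set of those points of $\Lambda$ at which $c$ has multiplicity $\ell$ and the sum of the other eigenspaces is $F_0$. The preceding argument applies at each of these points, so the set is open in $\Lambda$. It is closed by the maximality of $\ell$. Hence it contains $x_0^*$, and both $R(x_0)$ and $R(x_0^*)$ act on $T_{x_0}M/F_0$ as multiplication by $c$. This contradicts \eqref{eqantipode}.
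\end{proof}

From now on $a$ denotes the largest eigenvalue of $R$. By Lemma~\ref{lemsigns} and compactness, $\min_Ma>1$. Let $W$ be the open set where $a$ is simple, and let $TM=E\oplus F$ be the corresponding splitting over $W$, with $E$ of rank one. We write $T=(a-R|_F)^{-1}$. For sections $v$ of $E$ and $w$ of $F$, Lemmas~\ref{lemfirst} and \ref{lemgt} give
\begin{align}
w(a)&=P(a)\,\omega(Tw),\label{eqwa}\\
(\nabla_vw)_E&=-P(a)\,\omega(T^2w)\,v,\label{eqE}\\
(\nabla_wv)_F&=-\omega(v)\,P(R)T^2w,\label{eqF}\\
v(\omega(w))&=\omega(v)\omega(w)+\omega(\nabla_vw).\label{eqomega}
\end{align}
These identities hold on $W\cap M_0$, and by continuity on all of $W$.

Fix $x_0$ with $a(x_0)=c$. By Lemma~\ref{lemsimple}, $x_0\in W$. Let $\gamma\colon[0,s_1)\to W$ be a maximal integral curve of $E$ starting at $x_0$, parametrized so that $\nu\circ\gamma$ has unit speed. A dot denotes differentiation with respect to the parameter $s$. We put $p=\omega(\dot\gamma)$ and let $b$ be the largest eigenvalue of $R|_F$ along $\gamma$.

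\begin{lemma}\label{lemcurve}
The curve $\nu\circ\gamma$ is an arc of a great circle, and $s_1\leq\pi$. Along $\gamma$, every eigenvalue $r$ of $R|_F$ satisfies
\begin{equation}\label{eqr}
\dot r=-\frac{P(r)}{a-r}\,p.
\end{equation}
Moreover, the function
$$H(s)=\exp\Big(-\int_0^s\frac{P(b)\,p}{(a-b)^2}\Big)$$
is bounded on $[0,s_1)$.
\end{lemma}

\begin{proof}
Since $da(x_0)=0$, equation \eqref{eqwa} shows that $\omega|_F=0$ at $x_0$. By \eqref{eqE} and \eqref{eqomega}, the restriction $\omega|_F$ satisfies a homogeneous linear differential equation along $\gamma$. Hence
\begin{equation}\label{eqvanish}
\omega|_F=0\qquad\text{along }\gamma.
\end{equation}
By \eqref{eqE} and Lemma~\ref{lemshadow}, $F$ equals a fixed subspace $F_0$ along $\gamma$, and $\nu\circ\gamma$ runs through the unit circle of the plane $F_0^\perp$.

Until we know that $s_1\leq\pi$, we restrict $s$ to values below $2\pi$, so that $\gamma$ is embedded. Since $F$ is integrable, near any compact initial arc of $\gamma$ we can extend $s$ to a function which is constant on the local leaves of $F$. Let $v$ be the section of $E$ with $v(s)=1$. Its flow permutes these leaves. Transporting coordinates from the leaf $s=0$, we obtain coordinates $(s,t_2,\ldots,t_m)$ in which $v=\partial_s$, the fields $\partial_{t_i}$ span $F$, and $\gamma$ is the $s$-axis.

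On $M_0$, let $w$ be a section of an eigenspace $E_r\subset F$. Then $[v,w]$ lies in $(E\oplus E_r)\cap F=E_r$, and therefore the Lie derivative of $R$ with respect to $v$ maps $w$ to $v(r)w$. By Lemma~\ref{lemfirst}(i) and continuity, the matrix of $R|_F$ in our coordinates satisfies
$$\partial_s(R|_F)=-\omega(v)\,P(R|_F)\,(a-R|_F)^{-1}.$$
We choose the coordinates so that this matrix is diagonal at $x_0$. By uniqueness for ordinary differential equations, it stays diagonal along $\gamma$, and its entries satisfy \eqref{eqr} and keep their order.

Now let $w$ be a coordinate field with $Rw=bw$ along $\gamma$, and put $\sigma=w(\omega(w))$. In view of \eqref{eqvanish}, every section $w_1$ of $F$ has the following property:
\begin{equation}\label{eqrule}
w_1=\theta w\ \text{ along }\gamma\quad\Longrightarrow\quad w(\omega(w_1))=\theta\sigma\ \text{ along }\gamma,
\end{equation}
where $\theta$ is a function of $s$. Since $[v,w]=0$, equations \eqref{eqE} and \eqref{eqF} give
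\begin{equation}\label{eqsplit}
\nabla_vw=G+gv,\qquad G=-\omega(v)P(R)T^2w,\qquad g=-P(a)\,\omega(T^2w).
\end{equation}
Thus \eqref{eqomega} becomes
$$v(\omega(w))=\omega(v)\,\omega\big(w-P(R)T^2w-P(a)T^2w\big).$$
We differentiate this in the direction $w$ and use \eqref{eqrule}. The result is
$$\dot\sigma=\Big(1-\frac{P(a)+P(b)}{(a-b)^2}\Big)p\,\sigma$$
along $\gamma$. At the maximum point $x_0$ we obtain from \eqref{eqwa} and \eqref{eqrule} that
$$0\geq w(w(a))=\frac{P(a)}{a-b}\,\sigma.$$
Hence $\sigma\leq0$ along all of $\gamma$. Using \eqref{eqrule} once more, we conclude that
\begin{equation}\label{eqsign}
w(g)=-\frac{P(a)}{(a-b)^2}\,\sigma\geq0\qquad\text{along }\gamma.
\end{equation}

Next we regard $v$, $w$, and $G$ as $\RR^n$-valued functions. As $\II(v,w)=0$, we have $v(w)=G+gv$ by \eqref{eqgauss} and \eqref{eqsplit}. Along $\gamma$ we have $g=0$ and $G=(\dot H/H)w$, so $w=He$ with a constant vector $e\in F_0$, $e\neq0$. Expand $G$ in the coordinate fields $\partial_{t_i}$ and differentiate $v(w)=G+gv$ in the direction $w$. Along $\gamma$ this gives
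$$v(w(w))\equiv\frac{\dot H}{H}\,w(w)+w(g)\,v\pmod{F_0}.$$
In other words, $Y=w(w)/H$ satisfies $\dot Y\equiv w(g)v/H$ modulo $F_0$. By \eqref{eqgauss}, the function $y=-Y\cdot\nu$ equals
$$y=\frac{\II(w,w)}{H}=H\,\II(e,e)>0.$$
The vectors $\nu$ and $\dot\nu$ are orthogonal to $F_0$, and $\ddot\nu=-\nu$. Therefore $\dot y=-Y\cdot\dot\nu$, and \eqref{eqsign} yields
$$\ddot y+y=-\dot Y\cdot\dot\nu=-\frac{w(g)}{H}\,\II(v,v)\leq0.$$
If $s_1>\pi$, then
$$0<y(0)+y(\pi)=\int_0^\pi(\ddot y+y)\sin s\,ds\leq0,$$
which is absurd. Thus $s_1\leq\pi$. Finally, $y$ is concave and hence bounded from above on $[0,s_1)$. Since $\II(e,e)$ has a positive lower bound along $\gamma$, the function $H$ is bounded.
\end{proof}

It remains to show that $H$ must blow up when $b$ meets $a$.

\begin{theorem}\label{thmmain}
Let $n\geq4$ and let $K,L\subset\RR^n$ be smooth convex bodies with $L=-L$. If $K$ has constant $(n-2)$-brightness and constant $(n-1)$-brightness relative to $L$, then $K$ is homothetic to $L$.
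\end{theorem}

\begin{proof}
By Lemma~\ref{lembeta} we only have to exclude $\beta<1$. In this case, let $\gamma$ be as in Lemma~\ref{lemcurve}. As $s\to s_1$, the point $\gamma(s)$ converges, and by maximality its limit does not belong to $W$. Hence $a-b\to0$.

Let $b=r_2\geq\cdots\geq r_m$ be the eigenvalues of $R|_F$ along $\gamma$. We have $\delta=ar_2\cdots r_m$ and, by the definition of $\omega$, $\dot\delta/\delta=(1+\delta)p/(a+\delta)$. Together with \eqref{eqr} this shows that the derivative of $(a,r_2,\ldots,r_m)$ is $p$ times the right-hand side of the autonomous system
\begin{equation}\label{eqauto}
\frac{da}{d\tau}=a\Big(\frac{1+\delta}{a+\delta}+\sum_{i=2}^m\frac{r_i-1}{a-r_i}\Big),\qquad
\frac{dr_i}{d\tau}=-\frac{P(r_i)}{a-r_i},
\end{equation}
which is defined for $0<r_i<a$. Consequently, the eigenvalues at $\gamma(s)$ are the value of one maximal solution of \eqref{eqauto} at the time $\tau(s)=\int_0^sp$. Likewise, $H$ is a function of $\tau$, with
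\begin{equation}\label{eqH}
\frac{d\log H}{d\tau}=-\frac{P(b)}{(a-b)^2}.
\end{equation}

Since $p$ is bounded, $\tau(s)$ has a finite limit $\tau_1$ as $s\to s_1$. Since $a-b\to0$, this limit is an endpoint of the interval of existence. Every time in this interval which is close to $\tau_1$ is of the form $\tau(s)$ with $s$ close to $s_1$. Hence, as $\tau\to\tau_1$, the functions $a$ and $b$ tend to a common limit greater than $1$.

In the first equation of \eqref{eqauto}, the summands with $r_i\leq1$ are bounded because $\min_Ma>1$. The other summands lie between $0$ and $c/(a-b)$, and the one with $i=2$ tends to $+\infty$. Moreover, $db/d\tau<0$ near $\tau_1$. Thus there is a constant $C$ with
$$0<\frac{d(a-b)}{d\tau}\leq\frac{C}{a-b}$$
near $\tau_1$. It follows that $\tau_1$ is the left endpoint of the interval and that $(a-b)^2\leq2C(\tau-\tau_1)$. By \eqref{eqH} there is an $\varepsilon>0$ such that
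$$\frac{d\log H}{d\tau}\leq-\frac{\varepsilon}{\tau-\tau_1}$$
near $\tau_1$. Hence $H\to\infty$ as $\tau$ decreases to $\tau_1$. This contradicts Lemma~\ref{lemcurve}.
\end{proof}

\section{One projection function and canal bodies}

\begin{definition}
Let $n\geq4$. A smooth convex body $K$ is an \emph{$L$-canal body} if there is a function $\mu$ on $S^{n-1}$ such that $\rank(U-\mu Q)\leq1$ everywhere.
\end{definition}

The function $\mu$ is the second largest eigenvalue of $UQ^{-1}$, counted with multiplicity. It is therefore unique, positive, and continuous. In this section we work on $M=\partial L$, with position vector $x$, and we use the Codazzi tensors $A=UQ^{-1}$ and $\check A=\check UQ^{-1}$. Note that $A$ is the differential of the parametrization $\xi=Dh_K\circ\nu$ of $\partial K$.

Let $K$ be an $L$-canal body and let $O$ be the open set where $A\neq\mu I$. On $O$, the tensor $A$ has a simple eigenvalue $\lambda$, and $F=\ker(A-\mu)$ is an integrable field of hyperplanes. The following lemma is a relative version of the completeness of curvature surfaces, for which see Reckziegel \cite{reckziegel}.

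\begin{lemma}\label{lemcanal}
Every leaf of $F$ is the whole set of points at which a circumscribed cone or cylinder touches $L$, and along it $\xi=z+\mu x$ with constant $z\in\RR^n$ and constant $\mu$. Moreover, $d\mu\neq0$ on a dense subset of $O$, while $\mu$ is locally constant in the interior of $M\setminus O$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{eqdupin}. For the same reason $\mu$, and hence also $z=\xi-\mu x$, is constant on the leaves of $F$. If $v\neq0$ is an eigenvector for $\lambda$, then $v(z)+v(\mu)x=(\lambda-\mu)v\neq0$. Thus the map $(z,\mu)$ has rank one, and the germ of its image curve is the same at all points of a given leaf $N$. We parametrize this germ as $(z(s),\mu(s))$, view $s$ as a function near any point of $N$, and normalize $v$ by $v(s)=1$. Then
$$g:=z'(s)+\mu'(s)x=(\lambda-\mu)v.$$
Differentiating $g\cdot\nu=0$ in the direction $v$, we obtain
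\begin{equation}\label{eqleaf}
(\lambda-\mu)\,(z''+\mu''x)\cdot\nu=-\II(g,g).
\end{equation}

The derivatives of $z$ and $\mu$ with respect to $s$ are constant on $N$. The function $u\mapsto z'\cdot u+\mu'h_L(u)$ is convex or concave, and at the normals of $N$ it vanishes and has the non-zero gradient $g$. Hence it changes sign, and its gradient does not vanish at any of its zeros. These zeros correspond to a compact, connected hypersurface
$$\Sigma=\{x\in M:(z'+\mu'x)\cdot\nu(x)=0\},$$
in which $N$ is open. By \eqref{eqleaf}, $|\lambda-\mu|$ has a positive lower bound on $N$, so the closure of $N$ lies in $O$. Thus no arc in $\Sigma$ can leave $N$, and $N=\Sigma$. This is the contact set of the cone with apex $-z'/\mu'$ if $\mu'\neq0$, and of the cylinder with direction $z'$ if $\mu'=0$.

If $\mu$ were constant on an open subset of $O$, the Gauss images of the leaves meeting this subset would be great hyperspheres. This is impossible, since distinct leaves are disjoint.
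\end{proof}

The algebraic half of the next proof is close to the arguments with which Howard and Hug \cite{hh} find a pair of umbilic points on a body of constant $k$-brightness.

\begin{theorem}\label{thmcanal}
Let $2\leq k\leq n-3$ and let $K,L\subset\RR^n$ be smooth convex bodies with $L=-L$. Then $K$ and $L$ have the same $k$-th projection function if and only if $K$ is an $L$-canal body and
\begin{equation}\label{eqmu}
\mu(u)^k+\mu(-u)^k=2,\qquad u\in S^{n-1}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that the projection functions coincide, and fix a point. By Theorem~\ref{thmhh}, $A$ and $\check A$ have a common basis of eigenvectors, and the corresponding pairs of eigenvalues $\eta_i=(\alpha_i,\check\alpha_i)$ satisfy
\begin{equation}\label{eqproducts}
\prod_{i\in J}\alpha_i+\prod_{i\in J}\check\alpha_i=2\qquad\text{whenever }|J|=k.
\end{equation}
Take four distinct indices, say $1,2,3,4$. Since $k+2\leq m$, we can fix $k-2$ further indices. Then \eqref{eqproducts} states that $\langle\eta_i,\eta_j\rangle=2$ for $1\leq i<j\leq4$, for a suitable inner product on $\RR^2$. If $\eta_1\neq\eta_2$, then $\eta_3$ and $\eta_4$ are orthogonal to $\eta_1-\eta_2$ and hence proportional. Having the same non-zero product with $\eta_1$, they are equal.

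Thus, if two of the $\eta_i$ differ, the remaining $m-2$ are equal to some $\eta$. If both of the first two were different from $\eta$, we could form two disjoint pairs of distinct vectors, which we have just excluded. So at least $m-1$ of the $\eta_i$ coincide. This means that $K$ is an $L$-canal body, and \eqref{eqmu} is a special case of \eqref{eqproducts}.

Conversely, let $K$ be an $L$-canal body satisfying \eqref{eqmu}. Then $-K$ is an $L$-canal body with the function $\check\mu(u)=\mu(-u)$. It suffices to prove $\wedge^kA+\wedge^k\check A=2I$ on a dense set. By Lemma~\ref{lemcanal}, applied to $K$ and $-K$, and by \eqref{eqmu}, there is an open and dense set at each point of which one of two cases occurs. In the first case $A=\mu I$ and $\check A=\check\mu I$, and there is nothing to prove.

In the second case $A$ and $\check A$ have simple eigenvalues $\lambda$ and $\check\lambda$, and
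$$\mu^{k-1}d\mu=-\check\mu^{k-1}d\check\mu\neq0.$$
Then $\ker(A-\mu)=\ker d\mu=\ker(\check A-\check\mu)$, so the two tensors have the same eigenspaces. If $v$ spans the one-dimensional eigenspace, then \eqref{eqcomponent} for $A$ and for $\check A$ gives
$$\frac{v(\mu)}{\lambda-\mu}=\frac{v(\check\mu)}{\check\lambda-\check\mu}\neq0.$$
Hence $\mu^{k-1}(\lambda-\mu)+\check\mu^{k-1}(\check\lambda-\check\mu)=0$. Therefore both eigenvalues $\mu^k+\check\mu^k$ and $\mu^{k-1}\lambda+\check\mu^{k-1}\check\lambda$ of $\wedge^kA+\wedge^k\check A$ are equal to $2$.
\end{proof}

We close with the construction of examples.

\begin{theorem}\label{thmexamples}
Let $n\geq3$ and $1\leq k\leq n-1$. For every smooth, origin symmetric convex body $L\subset\RR^n$ there is a smooth convex body $K$ which has the same $k$-th projection function and is not centrally symmetric. If $n\geq4$ and $L$ is the unit ball, then $K$ can be chosen real-analytic and with trivial symmetry group.
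\end{theorem}

\begin{proof}
Let $e_1,\ldots,e_n$ be the standard basis and fix $t_0>\max_{u\neq0}|e_1\cdot u|/h_L(u)$. For small $\varepsilon>0$ and $|t|\leq t_0$ we put
$$e(t)=e_1+\varepsilon\sum_{j=2}^nt^{2j-2}e_j,\quad
\mu(t)=(1+\varepsilon t^3)^{1/k},\quad
z(t)=-\int_0^t\frac{\mu'(s)}{s}\,e(s)\,ds.$$
For $u\neq0$, the function $t\mapsto t\,h_L(u)-e(t)\cdot u$ has positive derivative and changes sign on $[-t_0,t_0]$. Its zero $t=t(u)$ is a smooth function of $u$ which is odd and positively homogeneous of degree $0$. Define
$$h(u)=\mu(t)h_L(u)+z(t)\cdot u,\qquad t=t(u).$$
Since $\mu'(t)h_L(u)+z'(t)\cdot u=0$, we have $Dh=\mu(t)Dh_L+z(t)$. Using $(h_L-e'(t)\cdot u)\,Dt=e(t)-t\,Dh_L$, we obtain
$$D^2h=\mu(t)D^2h_L-\frac{\mu'(t)}{t}\,B,\qquad B=(h_L-e'(t)\cdot u)\,Dt\otimes Dt.$$
As $\varepsilon\to0$, this converges to $D^2h_L$ uniformly on $S^{n-1}$. Hence, for small $\varepsilon$, $h$ is the support function of a smooth convex body $K$.

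The operator $B$ has rank at most one, and $\mu^{k-1}\mu'/t=3\varepsilon t/k$. Therefore
$$\wedge^kU=(1+\varepsilon t^3)\wedge^kQ-\frac{3\varepsilon t}{k}\big(\wedge^k(Q+B)-\wedge^kQ\big).$$
Since $Q$ and $B$ are even and $t$ is odd, \eqref{eqwedge} holds with $\alpha=1$. On the non-zero subspace $u^\perp\cap\ker B$ we have $U=\mu(t)Q$ and $\check U=\mu(-t)Q$. These differ when $t\neq0$, so $K$ is not centrally symmetric.

Finally, let $n\geq4$ and let $L$ be the unit ball. Then $h$ is real-analytic, and $\mu(t(u))$ is the only principal radius of curvature of $K$ at $u$ with multiplicity at least $n-2$. Since $\mu$ is injective, the linear part $\vartheta$ of any isometry of $K$ preserves the function $t$. For small $s\neq0$, the level set $\{u\in S^{n-1}:t(u)=s\}$ affinely spans the hyperplane $\{u:e(s)\cdot u=s\}$, and so $\vartheta e(s)=e(s)$. These vectors span $\RR^n$. Hence $\vartheta$, and with it the isometry, is the identity.
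\end{proof}

\end{document}
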